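\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}
\newcommand{\ylo}{\underline{y}}
\newcommand{\yhi}{\overline{y}}

\title{A Transfer and a Gain: A short proof of the `inverse-U' in social mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allmis, Elliott, Ghiglino and Langtry show that, in a network of upward social comparisons, every increasing and weakly inequality-averse social welfare function rises with economic mobility when mobility is low and falls with it when mobility is high. I give a shorter proof. One identity for changes in best responses replaces their six lemmas. The equilibrium is computed only at the extremes of mobility, where it has two consumption levels, and neither the equilibrium nor the welfare function is differentiated. Near zero mobility, a rise in mobility turns out to be a set of Pigou-Dalton transfers followed by a Pareto improvement. The same proof covers welfare functions that are not smooth and a wider class of networks.
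\end{abstract}

\newpage
More social mobility is good for able children of poor parents and bad for less able children of rich ones. If people mind falling behind their friends, it also affects those whose own prospects do not move. \citet{aegl}, henceforth AEGL, weigh these effects in a network model with four social classes. Their main result (their Proposition 2) is that welfare rises with mobility when mobility is low, and falls when it is high, for every welfare function that is increasing and weakly averse to inequality.

Their proof first describes the equilibrium at every level of mobility. Its six lemmas establish uniqueness and class symmetry, rank the classes' consumption case by case, derive a system of first order conditions, find the limits of its solution, compare marginal values, and bound the derivatives of consumption. Welfare is then differentiated along the equilibrium path.

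This paper shows that the description can be skipped. Subtracting two first order conditions writes the change in an agent's consumption as a positive multiple of the change in her earning potential, plus a damped average of the changes made by the friends she trails. That identity gives existence, uniqueness and continuity of equilibrium. It also shows that, near zero mobility, no agent from a rich background responds to more mobility by consuming more.

The rest follows because an agent can always leave her consumption where it was. At zero mobility the only gaps are between the poor and the rich, and the rich are standing still or moving down. So, to first order, nobody is hurt by what her friends do. What remains is a shift of earning potential from better-off agents to worse-off agents who value it more, which every admissible welfare function approves of.

\paragraph{A Roadmap.} Section~\ref{sec:lit} credits earlier work and Section~\ref{sec:model} restates the model. Section~\ref{sec:behavior} covers behavior, Section~\ref{sec:welfare} states the welfare result, and Section~\ref{sec:discussion} concludes. Appendix~\ref{sec:proofs} contains the complete proofs, which rely on no result from AEGL.

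\section{Related Literature}\label{sec:lit}
The contribution here is a proof. It draws on work on social comparisons, on network games, and on welfare orderings.

\paragraph{Social comparisons.} Status concerns on networks are studied by \citet{gg} and \citet{ikms}, among others. The model, the result and its economic explanation are due to AEGL, whose proof is the only earlier one I know. I keep two of their observations: the comparison of marginal values of earning potential at the extremes (their Lemma A.5), and the mirror symmetry between low and high mobility. Looking at the agent whose consumption changes most is the device behind their uniqueness proof (their Lemma A.1).

\paragraph{Network games.} It is classical that a dominant diagonal makes best responses a contraction \citep{gm}; see \citet{po} for networks. AEGL prove such a contraction at fixed earning potentials, in order to study adjustment dynamics (their Remark 1), but do not use it for welfare. Lemma~\ref{lem:avg} below does that calculation with earning potentials allowed to vary, and keeps track of which coefficients vanish. The resulting equation has the form of the influence model of \citet{fj}. Bounding a change in utility by holding the action fixed is the usual first step in envelope arguments \citep{ms}.

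\paragraph{Welfare orderings.} Ranking two distributions by a combination of progressive transfers and increments is the idea behind generalized Lorenz dominance \citep{shorrocks}. Here the transfers are written down explicitly, so no dominance theorem is needed.

\section{Model}\label{sec:model}
\paragraph{Agents and endowments.} A finite population of $n$ agents is split into four classes of equal size, $HR$, $LR$, $HP$ and $LP$. The first letter is ability (high or low) and the second is parental background. I call an agent \emph{rich} or \emph{poor} according to her background. Earning potentials depend on economic mobility $s\in(0,1)$ through
\[
y_{HR}=\yhi,\qquad y_{LR}=\yhi-t,\qquad y_{HP}=\ylo+t,\qquad y_{LP}=\ylo,
\]
where $\ylo<\yhi$ are constants and $t=t(s)$ increases strictly and continuously from $0$ to $\yhi-\ylo$ as $s$ goes from $0$ to $1$.\footnote{AEGL hold $y_{HR}$ and $y_{LP}$ fixed, assume $dy_{HP}/ds=-dy_{LR}/ds>0$, and require that only background matters as $s\to0$ and only ability as $s\to1$. Setting $t=y_{HP}-y_{LP}$ gives the form above.}

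\paragraph{Network.} Agent $i$ puts weight $G_{ij}\ge0$ on agent $j$, with $G_{ii}=0$, and $j$ is her \emph{friend} if $G_{ij}>0$. Her weights sum to $d>0$. A share $\omega$ goes to her own class, a share $\rho(1-\omega)$ to the other class with her ability, and a share $(1-\rho)(1-\omega)$ to the other class with her background. Both $\omega$ and $\rho$ lie in $(0,1)$.

\paragraph{Actions and Preferences.} Agents simultaneously pick consumption levels $x_i\geq0$ and receive
\[
U_i=u(x_i,y_i)-\sum_j G_{ij}\,f(x_j-x_i),\qquad f(z):=F(\max\{z,0\}).
\]
The cost $F$ is smooth, strictly increasing and strictly convex on $[0,\infty)$, and $F(0)=F'(0)=0$. The solution concept is Nash equilibrium.

\begin{ass}\label{ass:u}
The function $u$ is twice continuously differentiable, and:
\emph{(i)} $u_{xx}<0$, and $u(\cdot,y)$ has a maximizer $x^a(y)>0$;
\emph{(ii)} $u_y>0$;
\emph{(iii)} $u_{xy}>0$ wherever $x>0$;
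\emph{(iv)} $V(y):=u(x^a(y),y)$ is strictly concave.
\end{ass}

\section{Behavior}\label{sec:behavior}
An agent follows the friends who consume more than she does, but by less than one for one, and she ignores the others. Lemma~\ref{lem:avg} in the appendix expresses this as an exact identity. Its first consequence is that the equilibrium is well defined and moves at a bounded rate. Write $\|\cdot\|$ for the supremum norm.

\begin{rem}\label{rem:eqm}
For each $t\in[0,\yhi-\ylo]$ there is exactly one Nash equilibrium $x(t)$, and every $HR$ agent has utility $V(\yhi)$ in it. There is a constant $M$ such that $\|x(\tilde t)-x(t)\|\le M|\tilde t-t|$ for all $t,\tilde t$.
\end{rem}

\section{Welfare}\label{sec:welfare}
Social welfare is a function $W$ of the vector of equilibrium utilities. Call $W$ \emph{admissible} if it is strictly increasing in each utility and satisfies the weak Pigou-Dalton Principle: moving $\delta>0$ units of utility from $i$ to $j$ does not lower $W$ when $U_i-\delta\ge U_j+\delta$. AEGL also ask that $W$ be continuously differentiable, with partial derivatives bounded above and away from zero. So the following contains their Proposition 2.

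\begin{prop}\label{prop:main}
There are thresholds $s_0,s_1\in(0,1)$, the same for every admissible $W$, such that social welfare is:

\noindent (i) strictly increasing in economic mobility on $(0,s_0)$, and

\noindent (ii) strictly decreasing in economic mobility on $(s_1,1)$.
\end{prop}

To see why, start near zero mobility and raise $t$ by $\varepsilon$. An $LR$ agent loses at most about $\mu_R\varepsilon$ and an $HP$ agent gains at least about $\mu_P\varepsilon$, where $\mu_R<\mu_P$ are the marginal values of earning potential to the rich and the poor. The $HR$ agents are unaffected. The $LP$ agents gain, since their $LR$ friends close a large gap while their $HP$ friends open only a small one. So the change amounts to a transfer from each $LR$ agent to an $HP$ agent, with something left over. Part (ii) is the same statement with the labels $HP$ and $LR$ exchanged.

\paragraph{The role of the network.} The proof never asks that members of a class behave alike, and it uses little about the link shares. It therefore allows unequal degrees and links between any two classes.

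\begin{rem}\label{rem:network}
Let $G$ be any non-negative matrix with zero diagonal. Part (i) of Proposition~\ref{prop:main} holds if all poor agents put the same total weight on the rich and every $LP$ agent has an $LR$ friend. Part (ii) holds if all low-ability agents put the same total weight on high-ability agents and every $LP$ agent has an $HP$ friend.
\end{rem}

\section{Concluding Discussion}\label{sec:discussion}
The `inverse-U' concerns the two ends of the range of mobility, and at each end the four classes merge into two. Working outward from there removes the need for class symmetry, for a ranking of the four classes, for the Implicit Function Theorem applied to the equilibrium, and for welfare weights. Like AEGL's Proposition 2, the result does not claim that welfare has a single peak. Their separate results on integration and on indivisible goods are not reproved here.

\newpage
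\appendix
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\section{Proofs}\label{sec:proofs}

\paragraph{Preliminaries.} By Assumption~\ref{ass:u}, $x^a$ is strictly increasing. Put $\ell:=x^a(\ylo)>0$, $h:=x^a(\yhi)$, $I:=[\ell,h]$ and $Y:=[\ylo,\yhi]$. The function $f$ is convex and continuously differentiable, with $f'=0$ on $(-\infty,0]$. So agent $i$'s best response to a profile $x$ is the unique root $z_i$ of
\begin{equation}\label{eq:foc}
u_x(z_i,y_i)+\sum_jG_{ij}\,f'(x_j-z_i)=0.
\end{equation}
Indeed, the left side is strictly decreasing in $z_i$, non-negative at $x^a(y_i)$, and non-positive at any point that is at least $x^a(y_i)$ and at least every $x_j$. Hence $z_i\ge x^a(y_i)$, and best responses map $I^n$ into itself. Throughout, $\Delta$ denotes the value with a tilde minus the value without.

\begin{lem}\label{lem:avg}
There are constants $0<k\le K$ and $\lambda<1$ with the following property. If $z$ and $\tilde z$ are the best responses at $(x,y)$ and $(\tilde x,\tilde y)$ in $I^n\times Y^n$, then for each $i$
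\begin{equation}\label{eq:avg}
\Delta z_i=\kappa_i\,\Delta y_i+\sum_jp_{ij}\,\Delta x_j
\end{equation}
for some $\kappa_i\in[k,K]$ and $p_{ij}\ge0$ with $\sum_jp_{ij}\le\lambda$. Moreover, $p_{ij}=0$ if $x_j\le z_i$ and $\tilde x_j\le\tilde z_i$.
\end{lem}

\begin{proof}
Subtract the two versions of \eqref{eq:foc}. By the Mean Value Theorem, the first term changes by $-A\,\Delta z_i+C\,\Delta y_i$, where $A=-u_{xx}$ and $C=u_{xy}$ at some point of $I\times Y$. The $j$th term of the sum changes by $D_j(\Delta x_j-\Delta z_i)$, where $D_j$ is $G_{ij}$ times a difference quotient of $f'$ (take $D_j=0$ if the two arguments of $f'$ coincide). Thus $0\le D_j\le G_{ij}\max_{[0,h]}F''$, and $D_j=0$ if both arguments are non-positive. Rearranging,
\[
\Big(A+\sum_jD_j\Big)\Delta z_i=C\,\Delta y_i+\sum_jD_j\,\Delta x_j .
\]
Divide by the bracket to get \eqref{eq:avg}. The constants exist because $\sum_jD_j\le d\max_{[0,h]}F''$, while $-u_{xx}$ and $u_{xy}$ are continuous and positive on the compact set $I\times Y$.
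\end{proof}

\subsection{Proof of Remark~\ref{rem:eqm}}
In any equilibrium, a largest consumer $i$ trails nobody, so she consumes $x^a(y_i)\le h$. Every equilibrium therefore lies in $I^n$, and $HR$ agents consume $h$ and get $V(\yhi)$. With $\Delta y=0$, \eqref{eq:avg} says that the best response map is a contraction of $I^n$, so it has exactly one fixed point. At two equilibria $z=x$ and $\tilde z=\tilde x$, so \eqref{eq:avg} gives $\|\Delta x\|\le K|\Delta t|+\lambda\|\Delta x\|$. Take $M=K/(1-\lambda)$. \qed

\subsection{Proof of Proposition~\ref{prop:main}}
\paragraph{Step 1: no mobility.} At $t=0$ the rich have earning potential $\yhi$ and the poor have $\ylo$. Each poor agent puts the same total weight $\alpha=d\rho(1-\omega)$ on the rich. So \eqref{eq:foc} holds for everyone if the rich consume $h$ and the poor consume the root $c\in[\ell,h)$ of
\[
u_x(c,\ylo)+\alpha F'(h-c)=0,
\]
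which exists because the left side is non-negative at $\ell$ and negative at $h$. This profile is $x(0)$. The poor are strictly worse off than the rich, since $u(c,\ylo)<u(c,\yhi)\le V(\yhi)$. Also, by $u_{xy}>0$, the envelope formula $V'(y)=u_y(x^a(y),y)$ and strict concavity of $V$,
\[
\mu_P:=u_y(c,\ylo)\ \ge\ V'(\ylo)\ >\ V'(\yhi)=u_y(h,\yhi)=:\mu_R\ >\ 0 .
\]

Now take $0\le t<\tilde t$, with $\varepsilon:=\tilde t-t$, $x:=x(t)$ and $\tilde x:=x(\tilde t)$. By Remark~\ref{rem:eqm}, $\|\Delta x\|\le M\varepsilon$, and as $\tilde t\to0$ both profiles and their utilities tend to those at $t=0$. All limits below are taken as $\tilde t\to0$ and are uniform in $t\in[0,\tilde t)$.

\paragraph{Step 2: the rich do not consume more.} For small $\tilde t$, every rich agent consumes more than every poor agent in both $x$ and $\tilde x$. So $p_{ij}=0$ in \eqref{eq:avg} whenever $i$ is rich and $j$ is poor. Let $i$ have the largest $\Delta x_i$ among the rich. As $\Delta y_i\le0$, \eqref{eq:avg} gives $\Delta x_i\le(\sum_jp_{ij})\Delta x_i$, and so $\Delta x_i\le0$. Putting this back into \eqref{eq:avg},
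\begin{equation}\label{eq:rich}
\Delta x_j\le0\ \text{ for all rich } j,\qquad \Delta x_j\le-k\varepsilon\ \text{ for all } j\in LR .
\end{equation}

\paragraph{Step 3: standing still.} At $\tilde t$, agent $i$ could still choose $x_i$. This and the convexity of $f$ give
\[
\Delta U_i\ \ge\ u(x_i,\tilde y_i)-u(x_i,y_i)-\sum_jG_{ij}\,f'(\tilde x_j-x_i)\,\Delta x_j .
\]
The first difference is $\mu_R\Delta y_i+o(\varepsilon)$ if $i$ is rich and $\mu_P\Delta y_i+o(\varepsilon)$ if she is poor. The factor $f'(\tilde x_j-x_i)$ tends to $F'(h-c)>0$ if $i$ is poor and $j$ is rich, and to $0$ for all other pairs. Since $|\Delta x_j|\le M\varepsilon$, those other pairs contribute $o(\varepsilon)$. By \eqref{eq:rich}, therefore,
\begin{align*}
\Delta U_i&\ge-\mu_R\,\varepsilon-o(\varepsilon) &&\text{for } i\in LR,\\
\Delta U_i&\ge\mu_P\,\varepsilon-o(\varepsilon) &&\text{for } i\in HP,\\
\Delta U_i&\ge k\,F'(h-c)\Big(\sum_{j\in LR}G_{ij}\Big)\varepsilon-o(\varepsilon) &&\text{for } i\in LP.
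\end{align*}
The sum in the last line equals $\alpha>0$. For $i\in HR$, $\Delta U_i=0$ by Remark~\ref{rem:eqm}.

\paragraph{Step 4: a transfer and a gain.} Let $m:=(\mu_R+\mu_P)/2$. Match the $LR$ agents one-to-one with the $HP$ agents. Starting from the utilities at $t$, move $m\varepsilon$ from each $LR$ agent to her partner. For small $\tilde t$, each donor remains better off than her partner, by Step 1. So these transfers do not lower $W$. Since $\mu_R<m<\mu_P$, Step 3 shows that for small $\tilde t$ the utilities at $\tilde t$ are at least as high as the post-transfer utilities for everyone, and strictly higher outside $HR$. Hence $W$ is strictly higher at $\tilde t$ than at $t$. How small $\tilde t$ must be depends on neither $t$ nor $W$. As $t(s)$ is strictly increasing and tends to $0$ with $s$, this proves (i).\footnote{The slope is also strictly positive. For small $\tilde t$, an $HP$ agent's gain exceeds her transfer by at least $(\mu_P-m)\varepsilon/2$. So if the partial derivatives of $W$ are at least $w>0$, as in AEGL, then $\Delta W\ge w(\mu_P-m)\varepsilon/2$.}

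\paragraph{Step 5: high mobility.} Let $\tau:=\yhi-\ylo-t$, so that $y_{LR}=\ylo+\tau$ and $y_{HP}=\yhi-\tau$. Exchanging the labels $HP$ and $LR$ gives back the same model, with $\tau$ in place of $t$ and $1-\rho$ in place of $\rho$. By Steps 1--4, welfare is strictly increasing in $\tau$ near $\tau=0$. As $\tau$ is strictly decreasing in $s$ and tends to $0$ as $s\to1$, this proves (ii). \qed

\subsection{Proof of Remark~\ref{rem:network}}
Lemma~\ref{lem:avg} and Remark~\ref{rem:eqm} hold for any $G$, with $d$ read as its largest row sum. Steps 1--4 use the link shares twice: Step 1 needs a common total weight $\alpha$ from each poor agent to the rich, and Step 3 needs $\sum_{j\in LR}G_{ij}>0$ for each $i\in LP$. These are the conditions stated for part (i). The relabeling in Step 5 turns them into the conditions stated for part (ii). \qed

\end{document}
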